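# Can a finite spin chain see past its Heisenberg time?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Estimates of the system sizes needed to study the many-body localisation transition assume that a finite chain stops relaxing at its Heisenberg time. We prove a quantitative form of this assumption at every disorder strength, with no hypothesis on level statistics. For $L$ spins in random fields of strength $W$, the averaged autocorrelation of any magnetisation profile at time $T$ lies within $2^L/(4WT)$ of its eigenstate value. A chain with ergodic time $t_E$ can therefore have thermal eigenstates only if $L\ge\log_2(Wt_E)$. A similar size is needed to reproduce the transport of the infinite chain, even if the interactions are modified or the data are extrapolated in $L$. The interactions may be arbitrary, provided that they conserve magnetisation, and in this class the time $2^L/W$ is optimal up to a power of $L$.

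## Introduction

Strong disorder can prevent an isolated interacting system from reaching equilibrium, a phenomenon known as many-body localisation (MBL) [1,2]. At weak disorder the same system is expected to obey the eigenstate thermalisation hypothesis (ETH). The transition between these regimes has proved very hard to locate. Its apparent position drifts with system size [3,4], and studies of the avalanche instability place it far above the early estimates [5,6] (see [7] for a review).

Panda *et al.* [8] explained the difficulty by comparing two times. They measured an ergodic time $t_E$ that grows at least exponentially with disorder, and argued that a finite chain is informative only up to its Heisenberg time $t_H$, set by the mean level spacing. The condition $t_H\gg t_E$ then demands sizes beyond the reach of exact diagonalisation (ED). Related criteria appear in [3,4,9].

This argument has an unproved step. Saturation at $t_H$ has been derived from random-matrix statistics [10], which cannot be assumed near the transition. Without level repulsion, an observable could have much of its weight on anomalously close pairs of levels. Some dynamics does outlast $t_H$: at strong disorder, dephasing generates entanglement for much longer [11,12]. If spin transport did the same, the infinite-time information in ED could offer a way around the size requirement.

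Existing rigorous results do not settle this. General bounds on equilibration times need the distribution of energy gaps as an input [13]. The proofs of MBL at very strong disorder assume limited level attraction [14–16], which remains open, or use heavy-tailed weak links [16]. The unconditional proof of anomalous conduction [17] is also confined to very strong disorder.

In this letter we consider

$$H=H_0+\sum_{n=1}^L h_ns^z_n, \tag{1}$$

where the $h_n$ are independent and uniform on $[-W,W]$. The term $H_0$ is any Hermitian operator that conserves $\sum_ns_n^z$ and does not depend on the fields. The model of [8] has $H_0=\sum_n\vec s_n\cdot\vec s_{n+1}$.

For a fixed real vector $v\neq0$, let $A=\sum_nv_ns_n^z$. Examples are a single spin, the imbalance and a domain wall. We define

$$c(t)=\frac{\mathrm{Tr}[A(t)A]}{\mathrm{Tr}A^2},\qquad C(T)=\mathbb E\int_0^\infty\frac{dt}{T}\,e^{-t/T}c(t), \tag{2}$$

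where $\mathbb E$ is the disorder average. Our main result is that, **for every $L$, $H_0$, $v$, $W>0$ and $T>0$,**

$$0\le C(T)-C(\infty)\le\frac{t_*}{T},\qquad t_*=\frac{2^L}{4W}. \tag{3}$$

To our knowledge, this is the first unconditional exponential bound on the spin relaxation time of the random-field Heisenberg chain. The constant is small enough to be useful. With the expression for $t_H$ in [8], one has $t_*/t_H=(L/32)\sqrt{4/3+3/W^2}$, so $t_*<t_H$ for $W\ge3$ and $L\le24$.

The proof combines three older ideas. Level curvatures measure transport [18], sums of ordered eigenvalues are convex [19], and convexity in a random field controls disorder-averaged response, as it does for the free energy in [20]. We first derive (3) and its consequences for eigenstates, and then turn to transport.

## Lengthscales needed for thermal eigenstates

Both $H$ and $A$ are block diagonal in the total magnetisation. Within a sector of dimension $D$ the spectrum is almost surely simple. Indeed, the discriminant of the characteristic polynomial is a polynomial in the fields, and it is non-zero for $h_n=\lambda2^n$ with $\lambda$ large.

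We label the levels of each sector in order, $E_1<\dots<E_D$, and set $\omega_{\alpha\beta}=E_\alpha-E_\beta$ and $p_{\alpha\beta}=|A_{\alpha\beta}|^2/\mathrm{Tr}A^2$. Then

$$C(T)=\mathbb E\sum_{\alpha,\beta}\frac{p_{\alpha\beta}}{1+\omega_{\alpha\beta}^2T^2},\qquad C(\infty)=\mathbb E\sum_\alpha p_{\alpha\alpha}. \tag{4}$$

Sums involving $p$ run over all sectors, with $\alpha$ and $\beta$ in the same one. The function $C(T)$ is non-increasing. Its limit is the normalised mean square of the eigenstate expectation values of $A$.

Our central estimate is

$$\mathbb E\sum_{\alpha\ne\beta}p_{\alpha\beta}\frac{|\alpha-\beta|}{|\omega_{\alpha\beta}|}\le 2t_*. \tag{5}$$

The ratio $|\alpha-\beta|/|\omega_{\alpha\beta}|$ is the density of levels between the two states. Thus (5) limits the weight that $A$ can have wherever levels cluster.

To prove (5), fix a sector, choose numbers $b_1\le\dots\le b_D$, and let

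$$F(h)=\sum_\alpha b_\alpha E_\alpha=b_1\mathrm{Tr}H+\sum_{k=1}^{D-1}(b_{k+1}-b_k)\sum_{\alpha>k}E_\alpha .$$

The sum $\sum_{\alpha>k}E_\alpha$ is the maximum of $\mathrm{Tr}(PH)$ over projectors $P$ of rank $D-k$ [19]. A maximum of affine functions of $h$ is convex, so $F$ is convex.

Shifting $h$ to $h+\epsilon v$ adds $\epsilon A$ to $H$. Denote derivatives along $v$ by primes. Wherever the spectrum is simple, the standard formulae for eigenvalue derivatives give

$$F'=\sum_\alpha b_\alpha A_{\alpha\alpha},\qquad F''=\sum_{\alpha\ne\beta}|A_{\alpha\beta}|^2\,\frac{b_\alpha-b_\beta}{E_\alpha-E_\beta}. \tag{6}$$

Every term in $F''$ is non-negative, so small denominators cannot cancel.

Suppose that $|F'|\le K$ at all such points of $\mathbb R^L$, and let $\varrho(h)$ be the joint density of the fields. Translating one box density by $a$ changes it by at most $|a|/W$ in $L^1$ norm. Therefore

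$$\mathbb E\big[F'(h+\epsilon v)-F'(h)\big]=\int dh\,F'(h)\big[\varrho(h-\epsilon v)-\varrho(h)\big]\le\frac{\epsilon K\|v\|_1}{W}.$$

By convexity, the difference on the left is almost surely non-negative for $\epsilon>0$. We divide by $\epsilon$ and apply Fatou's lemma along a sequence $\epsilon\to0$, obtaining

$$\mathbb E\sum_{\alpha\ne\beta}|A_{\alpha\beta}|^2\,\frac{b_\alpha-b_\beta}{E_\alpha-E_\beta}\le\frac{K\|v\|_1}{W}. \tag{7}$$

Exact level crossings cause no difficulty, because $F'$ can only jump upwards there.

Now take $b_\alpha=\alpha-(D+1)/2$, for which $\sum_\alpha b_\alpha^2\le D^3/12$. By the Cauchy–Schwarz inequality we may use $K^2=D^3\,\mathrm{Tr}_{\rm sector}A^2/12$. Let $D_{\max}\le2^L\sqrt{2/(\pi L)}$ be the largest sector dimension. The dimensions add up to $2^L$, so a second use of Cauchy–Schwarz gives

$$\sum_{\rm sectors}K\le D_{\max}\sqrt{2^L\,\mathrm{Tr}A^2/12}.$$

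Since $\mathrm{Tr}A^2=2^L\|v\|_2^2/4$ and $\|v\|_1\le\sqrt L\|v\|_2$, the left side of (5) is at most

$$\frac{\|v\|_1}{\|v\|_2}\frac{D_{\max}}{\sqrt3\,W}\le\sqrt{\frac{2}{3\pi}}\,\frac{2^L}{W}<2t_*.$$

This proves (5).

For an integer $k\ge1$, split the sum in (4) at $|\alpha-\beta|=k$. In the terms with $|\alpha-\beta|\ge k$, use $1/(1+x^2)\le1/(2|x|)$ and then (5). The result is

$$\mathbb E\sum_{|\alpha-\beta|<k}p_{\alpha\beta}\ \ge\ C(T)-\frac{t_*}{kT}. \tag{8}$$

The case $k=1$, together with the monotonicity of $C$, is (3).

**The minimal size.** Define the ergodic time of the finite chain by $C(t_E)=1/2$. For a domain wall or a single spin, the ETH predicts that $C(\infty)$ vanishes as $L$ grows. We ask only that $C(\infty)\le1/4$. Setting $T=t_E$ in (3) then gives $t_E\le4t_*$, that is,

$$L\ \ge\ \log_2(Wt_E). \tag{9}$$

A chain that violates (9) has non-thermal eigenstates, whatever the phase of the infinite system. In [8] the eigenstate length and the dynamical length were estimated independently. Equation (9) shows that, for the diagonal part of the ETH, the dynamics forces a lower bound on the eigenstate length.

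Slow dynamics also affects chains that satisfy (9). Take $T=t_E$ and $k=\lceil4t_*/t_E\rceil\le8t_*/t_E$ in (8). A weight of at least $1/4$ then lies on fewer than $2k\,2^L$ matrix elements, on or near the diagonal. Their mean square is at least

$$\frac{\|v\|_2^2}{64}\,Wt_E\,2^{-L}.$$

This is a rigorous one-sided version of the anomalous ETH scaling proposed in [21].

**Other eigenstate probes.** Let $m_{\alpha n}=\langle\alpha|s_n^z|\alpha\rangle$, and let $C_n$ be the function (2) for $A=s_n^z$. The entropy of spin $n$ in state $\alpha$ is at most $\ln2-2m_{\alpha n}^2$, and the mean of $4m_{\alpha n}^2$ is $C_n(\infty)$. By subadditivity and (3), the mean half-chain entanglement entropy obeys

$$\overline S\le\frac L2\ln2-\frac12\sum_{n\le L/2}\Big[C_n(T)-\frac{t_*}{T}\Big]. \tag{10}$$

Memory that survives until $T\gg t_*$ thus forces an extensive entanglement deficit.

The eigenstate quantity $C(\infty)$ is also insensitive to weak couplings. Add to $H_0$ a field-independent, magnetisation-conserving term $V$. By Duhamel's formula, $c(t)$ changes by at most $2\|V\|t$, so $C(T)$ changes by at most $2\|V\|T$. Applying (3) to both Hamiltonians gives

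$$|C_{H+V}(\infty)-C_H(\infty)|\le\inf_T\Big(2\|V\|T+\frac{t_*}{T}\Big)=\sqrt{8\|V\|t_*}. \tag{11}$$

This probe therefore cannot distinguish a link of strength $\ll W2^{-L}$ from a broken one. The stability of a complete set of local integrals of motion depends on the minimum gap [16], but (11) needs no such condition.

**Lower energies.** In (7), choose $b_\alpha=-\max(k+1-\alpha,0)$. We may take $K=\|v\|_1k(k+1)/4$, and $|b_\alpha-b_\beta|\ge1$ whenever $\alpha\le k$ and $\beta\ne\alpha$. Hence

$$\mathbb E\,\frac1k\sum_{\alpha\le k}\sum_{\beta\ne\alpha}\frac{|A_{\alpha\beta}|^2}{|\omega_{\alpha\beta}|}\le\frac{\|v\|_1^2\,(k+1)}{4W}.$$

For the ensemble of the lowest $k=e^{sL}$ levels of a sector, the cutoff time is therefore at most $e^{sL}/W$, up to a power of $L$. Searches for a mobility edge face a correspondingly stronger size requirement.

## Timescales accessible to a finite chain

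We now consider the weakly polarised domain wall of [8]. Let $L$ be even, with $v_n=1/2$ on the left half and $v_n=-1/2$ on the right. To first order in the polarisation $\mu$, the initial state is $2^{-L}(1+4\mu A)$, and the transferred magnetisation is $\Delta S(t)/\mu=(L/2)[1-c(t)]$.

The averaged number of transferred spins is thus $N_L(T)=(L/2)[1-C(T)]$. Our $t_E$ is the time at which $N_L=L/4$, one of the criteria suggested in [8]. For all $T'>T$, equation (3) gives

$$0\le N_L(T')-N_L(T)\le\frac{L\,2^L}{8WT}. \tag{12}$$

Differentiating (4) shows that $T\,dN_L/dT\le2[N_L(\infty)-N_L(T)]$. The running transport exponent therefore satisfies

$$\frac1{z_{\rm eff}}=\frac{d\ln N_L}{d\ln T}\le\frac{L\,t_*}{N_L(T)\,T}.$$

An apparent divergence of $z$ at $T\gg Lt_*/N_L$ occurs at every $W$, and is no evidence of a transition.

**Reproducing the infinite chain.** Let $t_N$ be the time at which the similarly averaged transfer in the infinite chain reaches $N$, and suppose that $t_{N+1}$ is finite. One might hope to see this extra spin move by improving the boundary conditions, adding counterterms, or combining several system sizes.

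Consider any fixed rule $\Phi$ that estimates the transfer at time $T$ from values $N_\ell(T)$ with $\ell\le L$. The inputs may come from different choices of $H_0$, all at disorder $W$. Suppose that changing every input by at most $\delta$ changes $\Phi$ by at most $\Lambda\delta$. Linear extrapolations in $1/\ell$ are examples, with $\Lambda$ the sum of the absolute values of their coefficients.

If $\Phi$ is accurate to $1/4$ at both $t_N$ and $t_{N+1}$, it must change by at least $1/2$ between these times. By (12), this requires

$$\Lambda\,L\,2^L\ \ge\ 4W\,t_N. \tag{13}$$

No choice of $H_0$ removes this requirement. Extrapolation can save $r$ sites relative to the bound for $\Lambda=1$ only if its error amplification $\Lambda$ is at least $2^r$.

**Subdiffusion.** Suppose that the disorder-averaged transfer in a finite chain obeys $\Delta S(t)/\mu\le(t/t_1)^{1/z}$ with $z\ge1$. By Jensen's inequality $N_L(T)$ obeys the same bound, so $t_E\ge t_1(L/4)^z$. Equation (9) then makes

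$$L\ \ge\ \log_2(Wt_1)+z\log_2(L/4) \tag{14}$$

necessary for thermal eigenstates. If $Wt_1\ge1$, a thermal chain with $L>4$ cannot sustain an exponent above $L/\log_2(L/4)$.

As an illustration, [8] reports $t_1\sim10^2$ and $z>5$ at $W=3$. If short chains relax no faster than this fit, (14) excludes thermal eigenstates for $4\le L\le18$. With $z=7$ the exclusion extends to $L=26$.

**Other protocols.** The exponential time window is not essential. The average of $\cos\omega t$ over any interval of length $T$ is at most $2/(|\omega|T)$ in modulus. By (5),

$$\mathbb E\,\sup_t\Big|\frac1T\int_t^{t+T}c(t')\,dt'-\sum_\alpha p_{\alpha\alpha}\Big|\le\frac{4t_*}{T}.$$

Markov's inequality turns this into a statement about typical samples.

Nor is linear response essential. Let $\bar A_T$ be the exponential time average of $A(t)$. Its matrix elements are $A_{\alpha\beta}/(1-i\omega_{\alpha\beta}T)$, so

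$$\mathbb E\,\mathrm{Tr}(\bar A_T-\bar A_\infty)^2\le\frac{2^L\|v\|_2^2}{4}\,\frac{t_*}{T}.$$

For a uniformly random initial spin configuration, the mean-square difference between the time-averaged $\langle A\rangle$ and its final value is therefore at most $\|v\|_2^2\,t_*/(4T)$. For the worst initial state, even one chosen with knowledge of the fields, the same bound holds with an extra factor $2^L$.

**Tightness.** Take two spins with exchange $J\ll W$. The off-diagonal weight of the domain wall is $J^2/\omega^2$, where $\omega^2=J^2+(h_1-h_2)^2$. At $T=1/J$,

$$C(T)-C(\infty)\simeq\frac{J}{2W}\int_{-\infty}^{\infty}\frac{dx}{(1+x^2)(2+x^2)}\simeq0.46\,\frac{t_*}{T}.$$

Thus (3) is nearly saturated in this case. The Supplemental Material shows that the factor $2^L$ is also optimal, up to a power of $L$.

## Conclusions

We have proved that the time-averaged magnetisation profile of a finite random-field spin system stops relaxing on a timescale of at most $2^L/W$. The proof uses neither localisation nor ergodicity, so it applies in the critical region, wherever that lies. The size requirement argued for in [8] becomes the explicit inequalities (9) and (13). These extend it to eigenstate expectation values, modified interactions and finite-size extrapolation.

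Our results do not determine $t_E(W)$ or decide whether the transition exists, so numerical values of the required size still rely on measured transport times. They do not address level statistics or the Gaussianity of matrix elements at finite frequency. The example establishing optimality is non-local, which leaves open whether locality forces an even earlier cutoff.

# Supplemental Material

## Optimality of the exponential scale

For large even $L$ we construct an $H_0$ for which the domain-wall correlator satisfies

$$\sup_T\,T\,[C(T)-C(\infty)]\gtrsim t_*/L^{16}. \tag{S1}$$

Here $\gtrsim$ and $\lesssim$ hide only absolute constants. In particular, $2^L$ in (3) cannot be replaced by $a^L$ with $a<2$.

Let $|u\rangle$ be the normalised uniform superposition of the $D=\binom{L}{L/2}$ configurations of zero magnetisation, and take $H_0=W|u\rangle\langle u|$. This is a spin version of the Anderson model on a simplex [22]. The operator $A$ is conserved in all other sectors.

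Write $\varepsilon_\sigma=\sum_nh_n\sigma_n$, with $\sigma_n=\pm1/2$, and define

$$\eta=\frac1{2T},\qquad g_\sigma=\frac1{\varepsilon_\sigma-E-i\eta},\qquad \ell_\sigma=\mathrm{Im}\,g_\sigma,\qquad m=\frac1D\sum_\sigma g_\sigma .$$

For $\sigma\ne\tau$, the resolvent of $H$ has matrix elements $G_{\sigma\tau}=-g_\sigma g_\tau/[D(W^{-1}+m)]$. By Plancherel's theorem, the time-averaged transition probability is $(\eta/\pi)\int dE\,|G_{\sigma\tau}|^2$. Using $\mathrm{Tr}A^2=L2^L/16$ and $\ell_\sigma=\eta|g_\sigma|^2$, we find

$$1-C(T)=\frac{8}{\pi\eta L2^L}\,\mathbb E\int dE\,\frac{D^{-2}\sum_{\sigma,\tau}(A_\sigma-A_\tau)^2\,\ell_\sigma\ell_\tau}{|W^{-1}+m|^2}. \tag{S2}$$

**Little relaxation occurs early.** We have $|A_\sigma-A_\tau|\le L/2$. The integrand is therefore at most $(L^2/4)R^2$, where $R=\mathrm{Im}\,m/|W^{-1}+m|\le1$.

For $|E|\ge WL/2+2W$ we have $|m|\le1/(2W)$, so $R^2\le R\le2W\,\mathrm{Im}\,m$. Since $\int dE\,\mathrm{Im}\,m=\pi$, it follows that $\int dE\,R^2\le W(L+4+2\pi)$. Hence

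$$1-C(T)\lesssim L^2\,T/t_*. \tag{S3}$$

**More relaxation occurs later.** Set $\eta=W/D$. Let $\mathcal P$ be the set of ordered pairs with $A_\sigma\ne A_\tau$; these satisfy $|A_\sigma-A_\tau|\ge1$. The distribution of $A_\sigma$ is a shifted hypergeometric law with largest probability $O(L^{-1/2})$, so $|\mathcal P|\ge D^2/2$ for large $L$. Put

$$w=D^{-2}\sum_{\mathcal P}\ell_\sigma\ell_\tau,\qquad I=\mathbb E\int dE\,w .$$

For $x=\varepsilon_\tau-\varepsilon_\sigma$ we have $\int dE\,\ell_\sigma\ell_\tau=2\pi\eta/(x^2+4\eta^2)$. The density of $x$ is symmetric, unimodal and supported in $[-WL,WL]$. Thus $|x|\le2\eta$ with probability at least $2\eta/(WL)$, which gives

$$I\ge\frac{\pi}{4WL}.$$

Next we bound the mean of $|m|\le D^{-1}\sum_\kappa|g_\kappa|$ under the normalised weight $w/I$. For each pair $(\sigma,\tau)$, the terms $\kappa=\sigma,\tau$ contribute at most $2/(D\eta)=2/W$.

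For any other $\kappa$, the integer vectors $\tau-\sigma$ and $\kappa-\sigma$ are linearly independent, since no three vertices of a cube are collinear. Some $2\times2$ minor of these vectors therefore has modulus at least one. Conditioning on the remaining fields shows that $x$ and $y=\varepsilon_\kappa-\varepsilon_\sigma$ have joint density at most $(2W)^{-2}$. Shifting $E$ by $\varepsilon_\sigma$ and integrating over $|y|\le WL$, then $x$, then $E$, we obtain

$$\mathbb E\int dE\,\ell_\sigma\ell_\tau|g_\kappa|\le\frac{\pi^2}{2W^2}\,\mathrm{arsinh}(LD)\lesssim\frac L{W^2}.$$

The weighted mean of $W^{-1}+|m|$ is consequently $\lesssim L^2/W$. Jensen's inequality for the function $r\mapsto r^{-2}$ gives

$$\mathbb E\int dE\,\frac{w}{|W^{-1}+m|^2}\gtrsim\frac{IW^2}{L^4}\gtrsim\frac{W}{L^5}.$$

Inserting this in (S2), and using $D\ge2^L/(L+1)$ and the monotonicity of $C$, we find

$$1-C(\infty)\gtrsim L^{-7}. \tag{S4}$$

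Finally, choose $T=a_0t_*/L^9$ with a sufficiently small absolute constant $a_0$. Equations (S3) and (S4) give $C(T)-C(\infty)\gtrsim L^{-7}$, which proves (S1).
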